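\documentclass[10pt, a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\conv}{conv}

\title{Matroidal Subdivisions of Minuscule Polytopes via Shortest Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gross, K\"uhn, and Luber proved that, in every minuscule type other than $B_n$, a height function induces a subdivision into Coxeter matroid polytopes exactly when it satisfies the distance-$2$ strong exchange relations. We give a short proof that treats all simply laced types at once: the relations force the height function to be convex along a shortest path of least total height. Independently of this, we prove by hand that all Coxeter matroids of these types are strong. In type $E_7$ this had been announced as the outcome of an exhaustive search.
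\end{abstract}

\maketitle

\section*{Introduction}

The Pl\"ucker coordinates of a point of the Grassmannian are indexed by the vertices of a hypersimplex. Over a valued field, their valuations give heights to these vertices and so induce a regular subdivision. Speyer \cite{Spe} showed that an arbitrary height function subdivides the hypersimplex into matroid polytopes if and only if it satisfies the $3$-term tropical Pl\"ucker relations. Rinc\'on \cite{Rin} obtained the corresponding result for the demicube and the $4$-term Wick relations.

Hypersimplices and demicubes are examples of the weight polytopes $\Delta(W/P)$ of minuscule representations. Matroids generalize to these polytopes as \emph{Coxeter matroids} \cite{BGW}, and the Pl\"ucker relations generalize as the \emph{strong exchange relations} of Calvert, Dermenjian, Fink, and Smith \cite{CDFS}. Gross, K\"uhn, and Luber singled out the \emph{distance-$2$ relations} among them and extended Speyer's theorem as follows \cite[Theorem A]{GKL}.

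\begin{introtheorem}[Propositions \ref{prop:path} and \ref{prop:edge}, and Section \ref{sec:BC}]\label{thm:A}
For a minuscule type $(\Phi,P)$ other than $(B_n,P_n)$ and a height function $\mu\in\R^{W/P}$, the following conditions are equivalent:
\begin{enumerate}[label=(\alph*)]
\item every distance-$2$ relation holds for $\mu$,
\item $\mu$ induces a matroidal subdivision of $\Delta(W/P)$.
\end{enumerate}
The equivalence is false in type $(B_3,P_3)$.
\end{introtheorem}

The aim of this paper is to give a simpler proof. The difficulty is to exclude long edges of the subdivision using only local information. In type $A$, Speyer does so by studying a $2$-dimensional cell containing a long edge, and an argument of this kind for cubes appears in \cite{CCLV}. In type $D$, Rinc\'on builds on Murota's local exchange theorem \cite[Theorem 5.2.25]{Mur}. The proof in \cite{GKL} proceeds type by type. Besides Rinc\'on's theorem, it uses an analysis of the subdivisions of cross polytopes and a general criterion for a subdivision to have no new edges, proved by rotating an extremal half-space in a planar projection.

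We need none of these tools. Given an edge $[x,y]$ of the subdivision, normalize $\mu$ to be zero at $x$ and $y$ and positive elsewhere. Among the shortest paths from $x$ to $y$ whose steps are roots, take one of least total height. The distance-$2$ relations make $\mu$ convex along this path, so the path has no interior vertex. The only preparation is two elementary lemmas on minuscule weights.

The device of a shortest path of least total height is due to Bandelt and Chepoi \cite[Lemma 1]{BC}, who used it to study median functions on graphs, including basis graphs of matroids; see also the account in \cite{BCCV}. Our contribution is to observe that the distance-$2$ relations supply their local convexity hypothesis, for $\mu$ and for all its affine modifications, and that this yields Theorem~\ref{thm:A}.

The type-by-type statements in \cite[Section 4]{GKL} list a third equivalent condition, namely that the subdivision is \emph{strongly} matroidal. This condition does not involve any new property of $\mu$, because of the following fact about Coxeter matroids.

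\begin{introtheorem}[Section \ref{sec:strong}]\label{thm:B}
In every minuscule type other than $(B_n,P_n)$, all Coxeter matroids are strong. Hence ``matroidal'' may be replaced by ``strongly matroidal'' in Theorem~\ref{thm:A}.
\end{introtheorem}

This goes back to Brualdi \cite{Bru} for matroids and to Wenzel \cite{Wen} for even Delta-matroids, and the types $(D_n,P_1)$ and $E_6$ are in \cite{GKL}. For $E_7$, the paper \cite{GKL} refers to an exhaustive search in forthcoming work. We replace the search by a short count, and include the other types for completeness. The proof of Theorem~\ref{thm:A} is finished in Section~\ref{sec:BC} and does not use Theorem~\ref{thm:B}.

\subsection*{Further directions}
Two related statements of \cite{GKL} are not addressed here.
\begin{itemize}
\item The edge criterion \cite[Theorem C]{GKL} covers subdivisions that are not regular. Our argument needs a height function. Is there a version of it that does not?
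\item It is conjectured in \cite{GKL} that in type $E_7$ the distance-$2$ relations imply the one remaining strong exchange relation. Does the count in Section~\ref{sec:E7} have a valuated analogue that proves this?
\end{itemize}

\section{Background on Minuscule Polytopes}\label{sec:background}

In this section we fix notation and prove two well-known facts about minuscule weights. From the theory of root systems we use that each Weyl orbit of weights has exactly one dominant element \cite[Section 13.2]{Hum}.

\subsection{Coxeter Matroids and Regular Subdivisions}

Let $\Phi$ be an irreducible root system with Weyl group $W$, and let $\omega$ be a minuscule fundamental weight with stabilizer $P$. We identify $W/P$ with the orbit $X=W\omega$, so that $\Delta(W/P)=\conv(X)$. All points of $X$ have the same squared length $N$. In particular, they are in convex position. A nonempty set $\M\subseteq X$ is a \emph{Coxeter matroid} if every edge of $\conv(\M)$ is parallel to a root.

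The \emph{cells} of the subdivision induced by $\mu\colon X\to\R$ are the convex hulls of the sets of minimizers of $\mu+\varphi$, where $\varphi$ runs over all affine functions. The subdivision is \emph{matroidal} if the vertices of every cell form a Coxeter matroid. Faces of cells are cells, so this means that every edge of the subdivision is parallel to a root. Here $[x,y]$ is an \emph{edge} if and only if some $\mu+\varphi$ attains its minimum exactly at $x$ and $y$.

\subsection{Distances and the Distance-$2$ Relations}\label{sec:distance}

Minuscule weights exist in the simply laced types $A_n$, $D_n$, $E_6$, $E_7$ and in the types $B_n$ and $C_n$. Until the end of Section~\ref{sec:edges} we assume that $\Phi$ is simply laced, with roots of squared length $2$. Being minuscule then means that $\langle x,\alpha\rangle\in\{-1,0,1\}$ for all $x\in X$ and $\alpha\in\Phi$.

If $x$ and $x+t\alpha$ both lie in $X$ and $t\neq0$, comparing lengths gives $t=-\langle x,\alpha\rangle=\pm1$. Conversely, if $\langle x,\alpha\rangle=-1$, then $x+\alpha$ is the reflection of $x$ in $\alpha^\perp$. Thus
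\begin{equation}\label{eq:step}
x+\alpha\in X\iff\langle x,\alpha\rangle=-1,
\end{equation}
and $[x,y]$ is parallel to a root if and only if $x-y\in\Phi$. In this case we call $x$ and $y$ \emph{neighbors}. Paths and the distance $d$ refer to the resulting graph on $X$.

\begin{lemma}\label{lem:distance}
For $x,y\in X$ we have $d(x,y)=N-\langle x,y\rangle$. In particular, the graph is connected and $d(x,-)$ is the restriction of an affine function.
\end{lemma}

\begin{proof}
A step along a root changes $\langle x,-\rangle$ by at most $1$. So it suffices to find, for each $y\neq x$, a step from $y$ that increases it by $1$. Choose simple roots for which $x+y$ is dominant. The points $x$ and $y$ are not both dominant, so some root pairs to $-1$ with one of them and therefore to $1$ with the other. After a change of sign, this root $\alpha$ satisfies $\langle y,\alpha\rangle=-1$ and $\langle x,\alpha\rangle=1$. Step to $y+\alpha$.
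\end{proof}

\begin{lemma}\label{lem:cross}
Let $d(x,y)=2$, and let $F=F(x,y)$ consist of $x$, $y$, and their common neighbors.
\begin{enumerate}[label=(\alph*)]
\item If $\{p,q\}\subseteq X$ is a pair other than $\{x,y\}$ with $p+q=x+y$, then $p$ and $q$ are common neighbors of $x$ and $y$, and $d(p,q)=2$.
\item For $p\in F$, the point $p^*=x+y-p$ lies in $F$. For $q\in F$, the product $\langle p-p^*,q\rangle$ is $2$ if $q=p$, is $-2$ if $q=p^*$, and is $0$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Neither $p$ nor $q$ lies in $\{x,y\}$. By Lemma~\ref{lem:distance}, we have $d(z,p)+d(z,q)=d(z,x)+d(z,y)$ for all $z\in X$. Take $z=x$, then $z=y$, and then $z=p$.

(b) If $p=x+\alpha$ is a common neighbor, then $\langle y,\alpha\rangle=d(y,x)-d(y,p)=1$. So $p^*=y-\alpha$ lies in $X$ by \eqref{eq:step}, and in $F$ by (a). Next, $\langle p-p^*,q\rangle=d(p^*,q)-d(p,q)$ and $d(p,p^*)=2$. If $q\neq p,p^*$, then both distances on the right are $1$, by (a) with $p,p^*$ in place of $x,y$.
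\end{proof}

Thus $\conv(F)$ is a cross polytope with pairwise orthogonal diagonals $p-p^*$. It is the face of $\conv(X)$ on which the affine function $d(x,-)+d(y,-)$ is minimal.

\begin{definition}\label{def:relations}
The function $\mu\colon X\to\R$ satisfies the \emph{distance-$2$ relation} at a pair $x,y$ with $d(x,y)=2$ if
\[
\min\{\mu(p)+\mu(q): p,q\in X,\ p+q=x+y\}
\]
is attained by at least two unordered pairs $\{p,q\}$.
\end{definition}

Adding an affine function to $\mu$ shifts all terms of a relation by the same amount, and so does not affect whether the relation holds.

\begin{example}
The terms in Definition~\ref{def:relations} are indexed by the diagonals of $F(x,y)$. We therefore recover exactly the distance-$2$ relations listed in \cite[Section 4]{GKL}.
\begin{itemize}
\item In type $(A_{n-1},P_k)$, the faces $F(x,y)$ are the octahedra in the hypersimplex. They carry the $3$-term Pl\"ucker relations.
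\item In types $(D_n,P_{n-1})$ and $(D_n,P_n)$, they are the $4$-demicubes in the $n$-demicube. They carry the $4$-term Wick relations.
\item In type $(D_n,P_1)$, we have $F(x,y)=X=\{\pm e_i\}$, and there is one relation, with $n$ terms.
\item In types $E_6$ and $E_7$, they are the cross polytope facets. The relations have $5$ and $6$ terms, respectively.
\end{itemize}
\end{example}

\section{Edges of Regular Subdivisions}\label{sec:edges}

The next two propositions are the two implications of Theorem~\ref{thm:A} in the simply laced types.

\begin{proposition}\label{prop:path}
If $\mu$ satisfies all distance-$2$ relations, then every edge $[x,y]$ of its subdivision joins two neighbors.
\end{proposition}

\begin{proof}
After adding an affine function, $\mu$ is zero at $x$ and $y$ and positive elsewhere. Among all shortest paths $x=x_0,x_1,\dots,x_k=y$, choose one that minimizes $\sum_i\mu(x_i)$.

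Let $0<i<k$. The relation at $x_{i-1},x_{i+1}$ provides another pair $\{p,q\}$ with the same sum and with $\mu(p)+\mu(q)\leq\mu(x_{i-1})+\mu(x_{i+1})$. By Lemma~\ref{lem:cross}(a), either of $p$ and $q$ can replace $x_i$ in the path. The choice of the path now gives
\[
2\mu(x_i)\leq\mu(p)+\mu(q)\leq\mu(x_{i-1})+\mu(x_{i+1}).
\]
So the sequence $\mu(x_0),\dots,\mu(x_k)$ is convex. It vanishes at both ends and hence has no positive term. Therefore $k=1$.
\end{proof}

\begin{proposition}\label{prop:edge}
Let $d(x,y)=2$, and suppose that $\{x,y\}$ is the only pair attaining the minimum in Definition~\ref{def:relations}. Then $[x,y]$ is an edge of the subdivision, which is therefore not matroidal.
\end{proposition}

\begin{proof}
The diagonals of $F=F(x,y)$ are linearly independent. After adding a linear function, we may thus assume that $\mu(p)=\mu(p^*)$ for all $p\in F$. Then $\mu|_F$ is minimal exactly at $x$ and $y$. Now add a large multiple of the affine function $d(x,-)+d(y,-)$, which is $2$ on $F$ and greater on $X\setminus F$. The result is minimal on $X$ exactly at $x$ and $y$.
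\end{proof}

\section{The Remaining Minuscule Types}\label{sec:BC}

\subsection{Type $(C_n,P_1)$}
Any two points of $X=\{\pm e_i\}$ differ by a root, and this type has no strong exchange relations. Both conditions of Theorem~\ref{thm:A} hold for every $\mu$.

\subsection{Type $(B_3,P_3)$}
Here $X$ is the vertex set of a cube centered at $0$, labeled by the subsets of $\{1,2,3\}$. The only segments not parallel to a root are the four main diagonals. The single strong exchange relation asks that
\[
\min\{\mu_\emptyset+\mu_{123},\ \mu_1+\mu_{23},\ \mu_2+\mu_{13},\ \mu_3+\mu_{12}\}
\]
be attained twice. The diagonals are now linearly dependent, and Proposition~\ref{prop:edge} breaks down, as in the following variant of an example in \cite{GKL}.

\begin{example}
Let $\mu$ vanish on the even sets, and put $\mu_1=1$ and $\mu_2=\mu_3=\mu_{123}=2$. The relation fails. For any affine $\varphi$, the average of $\mu+\varphi$ over the even sets is $\varphi(0)$, while its average over the two ends of a main diagonal is larger. So no main diagonal is an edge, and the subdivision is matroidal.
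\end{example}

Antipodes of the cube are two roots apart, but three edges apart. If distance is measured along edges, no distance-$2$ relation is left. The equivalence then fails for the function that is $0$ at two antipodes and $1$ elsewhere. This completes the proof of Theorem~\ref{thm:A}.

\section{The Strong Exchange Property}\label{sec:strong}

A Coxeter matroid $\M$ is \emph{strong} if any two distinct points $x,y\in\M$ are separated by the mirror of a reflection in $W$ that maps both into $\M$. If $x-y$ is a root, the reflection in that root will do. This settles type $(C_n,P_1)$, so let $\Phi$ be simply laced and let $\M$ be a Coxeter matroid. By \eqref{eq:step}, Theorem~\ref{thm:B} amounts to finding
\begin{equation}\label{eq:exchange}
\alpha\in\Phi\quad\text{with}\quad x+\alpha\in\M\quad\text{and}\quad y-\alpha\in\M .
\end{equation}

\begin{lemma}\label{lem:local}
Let $x,y\in\M$ be distinct.
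\begin{enumerate}[label=(\alph*)]
\item Some neighbor of $y$ in $\M$ is closer to $x$ than $y$ is.
\item If $d(x,y)=2$, then $\M$ contains another pair with sum $x+y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The vertex $y$ does not minimize the affine function $d(x,-)$ on $\conv(\M)$, so this function decreases along some edge at $y$.

(b) Otherwise, Proposition~\ref{prop:edge} applies to the function $\mu$ that is $0$ on $\M$ and $1$ elsewhere. It gives an affine function whose minimizers in $\M$ are exactly $x$ and $y$. Then $[x,y]$ is an edge of $\conv(\M)$ that is not parallel to a root.
\end{proof}

\subsection{Types $(D_n,P_1)$ and $E_6$}
Lemmas \ref{lem:local}(b) and \ref{lem:cross}(a) give \eqref{eq:exchange} whenever $d(x,y)=2$. In the present types $N$ is $1$ and $4/3$, respectively, so $d(x,y)\leq2N<3$ and we are done.

\subsection{Types $(A_{n-1},P_k)$, $(D_n,P_{n-1})$, and $(D_n,P_n)$}
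We label $X$ by subsets of $\{1,\dots,n\}$ as usual, so that $d(I,J)=|I\sd J|/2$, and we abbreviate $\{i,j\}$ to $ij$. We show that for $I,J\in\M$ and $i\in D=I\sd J$ there is $j\in D\setminus\{i\}$ with $I\sd ij,\ J\sd ij\in\M$. This implies \eqref{eq:exchange}. The argument is the induction on $|D|$ from Murota's local exchange theorem \cite{Mur}, without valuations.

The case $|D|=2$ is trivial, so let $|D|\geq4$. Put $U=\{j\in D\setminus\{i\}:I\sd ij\in\M\}$, and suppose that $J\sd ij\notin\M$ for all $j\in U$. Applying Lemma~\ref{lem:local}(a) twice and then (b), we find two disjoint pairs $ab\subseteq D$ with $J\sd ab\in\M$. At least one of them avoids $i$. Among all such pairs avoiding $i$, choose $ab$ with $|ab\cap U|$ maximal.

By induction, applied to $I$ and $J\sd ab$, there is $j\in U\setminus ab$ with $J\sd abij\in\M$. Apply Lemma~\ref{lem:local}(b) to this set and $J$. Since $J\sd ij\notin\M$, we get $J\sd ia,\ J\sd jb\in\M$, after swapping $a$ and $b$ if necessary. Then $a\notin U$, so $|jb\cap U|>|ab\cap U|$. This is a contradiction.

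\subsection{Type $(E_7,P_7)$}\label{sec:E7}
Here $|X|=56$, $X=-X$, and $N=3/2$, so that $d(u,-v)=3-d(u,v)$. The only case of \eqref{eq:exchange} left is $y=-x$. Let $L$ be the set of neighbors of $x$. Then $X=\{x\}\sqcup L\sqcup(-L)\sqcup\{-x\}$ and $|L|=27$. We have to show that
\[
A=L\cap\M\qquad\text{and}\qquad B=L\cap(-\M)
\]
intersect. Assume that they are disjoint. Both are nonempty by Lemma~\ref{lem:local}(a), and passing to the Coxeter matroid $-\M$ interchanges them.

A \emph{triple} consists of points $a,a',c\in L$ with $a+a'+c=x$. (Triples are the classical tritangent planes of the $27$ lines, which also govern Coxeter matroids of type $E_6$ \cite{Cor}.) We say that the pair $\{a,a'\}$ \emph{covers} $c$, and that a set covers $c$ if it contains such a pair. By Lemma~\ref{lem:cross}(a), the pairs in $X$ with sum $x-c$ are $\{x,-c\}$ and the pairs covering $c$, and each of them is at distance $2$. Lemma~\ref{lem:local}(b) therefore shows:
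\begin{enumerate}[label=(\roman*)]
\item $A$ covers every point of $B$, and $B$ covers every point of $A$;
\item if $A$ covers a point $c\notin B$, then at least two pairs in $A$ cover $c$.
\end{enumerate}

\begin{lemma}\label{lem:cover}
The set $A$ covers every $c\in L$.
\end{lemma}

\begin{proof}
Let $S$ and $T$ be the sets of points of $L$ at distance $1$ and $2$ from $c$, so that $L=\{c\}\sqcup S\sqcup T$. The sum of $d(c,-)$ over any triple is $3N-\langle c,x\rangle=4$. Hence a triple consists either of $c$ and two points of $T$, or of one point of $T$ and two points of $S$.

Suppose that $A$ does not cover $c$. We have $T\subseteq F(x,-c)$, and $A$ contains no diagonal $\{t,t^*\}$ of this cross polytope. By Lemma~\ref{lem:cross}(b), the linear function $\ell=\sum_{t\in A\cap T}\langle t-t^*,-\rangle$ equals $2$ on $A\cap T$ and is at most $0$ on $T\setminus A$.

If $B$ meets $S$, choose $b\in B\cap S$ with $\ell(b)$ maximal. By (i), there is a triple $\{b,t,a\}$ with $t\in A\cap T$ and $a\in A\cap S$. By (i) again, there is a triple $\{a,t',b'\}$ with $t'\in B\cap T$ and $b'\in B\cap S$. Then $b'=b+t-t'$ and $t'\notin A$, so $\ell(b')>\ell(b)$. This is impossible.

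So $B$ misses $S$. Also $c\notin B$ by (i), and thus $B\subseteq T$. A pair in $T$ can only cover $c$, so (i) gives $A\subseteq\{c\}$. But $A$ covers the points of $B$ and therefore has at least two elements, a contradiction.
\end{proof}

It remains to count. By symmetry we may assume that $m=|A|\leq13$. Let $e$ be the number of pairs in $A$ at distance $2$. Each pair covers at most one point, so Lemma~\ref{lem:cover} and (ii) give
\[
e\geq|B|+2(27-|B|)\geq27+m .
\]
On the other hand, Lemma~\ref{lem:distance} shows that $s=\sum_{a\in A}a$ satisfies $\langle s,x\rangle=m/2$ and $\langle s,s\rangle=m^2/2+m-2e$. The Cauchy--Schwarz inequality $\langle s,x\rangle^2\leq\frac32\langle s,s\rangle$ becomes
\[
2e\leq m^2/3+m .
\]
Together these give $m(m-3)\geq162$, which is false for $0\leq m\leq13$. Hence $A$ and $B$ intersect, and Theorem~\ref{thm:B} is proved. \qed

\end{document}
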